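# Signal normalisation and interference effects for $t\bar tH$ production with $H\to b\bar b$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We re-examine Higgs-boson production with a top-quark pair at the 13 TeV LHC in the final state $\ell^+\nu_\ell jj\,b\bar b\,b\bar b$. The complete leading-order calculation of Denner, Feger and Scharf found an irreducible background about three times the signal. We show that its input implies an $H\to b\bar b$ branching ratio of 1.35, and we correct this analytically for the total rate and for distributions. The signal drops from 7.39 fb to 3.08 fb. The background is 6.2 times the signal for two resonant top quarks and, under a stated positivity assumption, 6.2 to 6.9 times the signal for the full process. The interference between different coupling orders amounts to −47% of the signal. We also treat the interference of the signal itself with the background, previously only found numerically to be below one per cent. Its part linear in the bottom Yukawa coupling vanishes for massless bottom quarks to all orders in QCD. For the QCD background at leading order we derive a formula, exact in the bottom mass, which shows that this interference is of order $\Gamma_H/M_H$ relative to the signal and has no Breit–Wigner component.

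## 1 Introduction

The top-quark Yukawa coupling enters $t\bar tH$ production at tree level, and $H\to b\bar b$ is the most frequent Higgs decay. To exploit this channel one must know how large the signal is compared with the continuum, and whether the two may be added incoherently.

For stable top quarks the signal is known at next-to-next-to-leading order, with approximate two-loop amplitudes [1–3]. With off-shell top quarks, next-to-leading-order (NLO) results exist for the signal [4–6] and, in the dilepton channel, for the QCD background [7, 8]. These calculations treat signal and background separately.

To our knowledge, the only calculation that includes all coupling orders and their interferences for

$$pp\to \ell^+\nu_\ell\, jj\, b\bar b\, b\bar b \tag{1.1}$$

is the leading-order (LO) study of Denner, Feger and Scharf [9], summarised in Ref. [10]. They obtained an irreducible background of 2.6 times the signal for resonant top quarks and 2.9 times the signal for the full process. They also found an interference of −5% between coupling orders, of which the signal accounts for less than one per cent of the cross section.

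In this article we improve these results in two ways. First, we show that the parameters of Ref. [9] make the partial width for $H\to b\bar b$ larger than the total width. The signal is thereby overestimated by a factor of 2.40, and we derive the corrected predictions. Second, we determine the size and shape of the signal–background interference analytically. We perform no new Monte Carlo integration: all hadronic numbers follow from published cross sections and the relations derived here.

Several ingredients are known. The bottom pole mass overestimates the Higgs decay rate [11], and Ref. [5] accordingly uses a running Yukawa coupling. We have not found the consequence for Ref. [9] noted before. The splitting of an interference into a dispersive and a Breit–Wigner part goes back to Fano [12]. It was used for $gg\to H\to\gamma\gamma$, together with helicity selection rules, in Refs. [13–15]. Closest to our second result is the numerical study of heavy supersymmetric Higgs bosons by Djouadi and Ellis [16]. They find that identical bottom quarks can lift the helicity suppression of the interference. We show that this does not happen in (1.1).

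Section 2 fixes the notation and states how the cross section depends on the Higgs width. Section 3 contains the results and Section 4 our conclusions. The width expansion is derived in Appendix A and the interference formulas in Appendix B.

## 2 Notation and setup

We adopt the three scenarios of Ref. [9]:

- The *full process* contains every tree diagram for (1.1).
- *$t\bar tb\bar b$ production* keeps the diagrams with a resonant top-quark pair, in the pole approximation. Its amplitudes are of orders $\alpha^4$, $\alpha_s\alpha^3$ and $\alpha_s^2\alpha^2$.
- *$t\bar tH$ production*, the signal, also treats a resonant Higgs boson in the pole approximation.

The irreducible background of a scenario is its cross section minus the signal. We write $v=(\sqrt2G_\mu)^{-1/2}$ and $N_c=3$. The Yukawa couplings are $y_t=m_t/v$ and, unless stated otherwise, $y_b=m_b/v$. For a $b\bar b$ pair of squared invariant mass $s$ we define

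$$P(s)=\frac1{s-M_H^2+iM_H\Gamma_H},\qquad \beta=\sqrt{1-4m_b^2/s}. \tag{2.1}$$

The amplitude for $t\bar tb\bar b$ production has the form

$$\mathcal M=\mathcal M_0+\sum_k N_k\,P(s_k), \tag{2.2}$$

where $k$ labels the $b\bar b$ pairings, and $\mathcal M_0$ and $N_k$ contain no Higgs resonance.

Let $\sigma$ be the fiducial cross section or the content of a histogram bin. We require that no cut or bin edge in a $b\bar b$ mass lies on the resonance. Appendix A then gives

$$\sigma=\sigma_0+B_{\rm eff}\,\hat\sigma+\mathcal O(\Gamma_H),\qquad B_{\rm eff}=\frac{\Gamma_{b\bar b}}{\Gamma_H},\qquad \Gamma_{b\bar b}=\frac{N_c\,y_b^2M_H\beta^3}{8\pi}, \tag{2.3}$$

with $\beta$ taken at $s=M_H^2$. Neither $\sigma_0$ nor $\hat\sigma$ depends on $\Gamma_H$. The quantity $\hat\sigma$ is the fiducial signal for unit branching ratio, so $B_{\rm eff}$ is the branching ratio that the calculation actually uses.

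The $t\bar tH$ and $t\bar tb\bar b$ scenarios share the same $\hat\sigma$, because the on-shell projection of the Higgs boson is the identity at the pole. In the $t\bar tH$ scenario $\sigma_0$ stems only from the Breit–Wigner tails. If the width is changed so that $B_{\rm eff}\to\kappa B_{\rm eff}$, the cross sections therefore become

$$\sigma'_{t\bar tH}=\kappa\,\sigma_{t\bar tH},\qquad \sigma'_{t\bar tb\bar b}=\sigma_{t\bar tb\bar b}-(1-\kappa)\,\sigma_{t\bar tH}. \tag{2.4}$$

The relative error of (2.4) is of the order of the width divided by the mass scale on which the non-resonant factors vary. For a scale of 10 GeV or more it is of order $10^{-3}$ or less.

## 3 Results

The input of Ref. [9] includes

$$\begin{aligned}&m_t=173\ \text{GeV},\quad m_b=4.8\ \text{GeV},\quad M_H=126\ \text{GeV},\quad \Gamma_H=4.21\ \text{MeV},\\ &G_\mu=1.16637\times10^{-5}\ \text{GeV}^{-2},\quad \alpha_s(236\ \text{GeV})=0.103219.\end{aligned} \tag{3.1}$$

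All six jets must have $p_T>25$ GeV, $|y|<2.5$ and mutual distances $\Delta R>0.4$. The charged lepton must have $p_T>20$ GeV and $|y|<2.5$, and the missing transverse momentum must exceed 20 GeV. Table 1 collects the published cross sections that we need.

| Channel | $t\bar tH$ | $t\bar tb\bar b$: $(\alpha^4)^2+(\alpha_s\alpha^3)^2$ | $t\bar tb\bar b$: $(\alpha_s^2\alpha^2)^2$ | $t\bar tb\bar b$: total |
|---|---|---|---|---|
| $q\bar q$ | 2.162 | 2.511 | 0.920 | 3.437 |
| $gg$ | 5.230 | 7.818 | 16.650 | 23.010 |
| Sum | 7.392 | 10.329 | 17.570 | 26.446 |

*Table 1: Cross sections in fb from Tables 1 and 2 of Ref. [9]. The result for the full process is 28.60(6) fb.*

### 3.1 Total cross section

Ref. [9] specifies a single bottom mass, and neither a separate Yukawa coupling nor a reweighting of the decay. Inserting (3.1) in (2.3), with $v^{-2}=1.6495\times10^{-5}\ \text{GeV}^{-2}$ and $\beta^3=0.9913$, gives

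$$\Gamma_{b\bar b}=5.666\ \text{MeV},\qquad B_{\rm eff}=1.346. \tag{3.2}$$

The partial width thus exceeds the total width.

We have not seen the code of Ref. [9], but two independent checks indicate that its numbers do contain the factor (3.2).

- According to Ref. [10], $t\bar tZ$ production contributes 1.01 fb in the same setup. The inclusive LO cross sections for $t\bar tH$ and $t\bar tZ$ are about 0.36 pb and 0.53 pb [17], and the $Z\to b\bar b$ branching ratio is 0.15. With acceptances $a_H$ and $a_Z$, the ratio $7.39/1.01$ requires $B_{\rm eff}\,a_H/a_Z\approx1.6$. For $B_{\rm eff}=1.35$ this means $a_H/a_Z\approx1.2$, which is natural for the somewhat heavier boson. For $B_{\rm eff}=0.56$ it would mean $a_H/a_Z\approx2.9$.
- With the same scale and corresponding cuts, the LO cross section for $e^+\nu_e\mu^-\bar\nu_\mu b\bar bH$ with a stable Higgs boson is 2.240 fb [4, 5]. A hadronic $W^-$ decay multiplies it by six. The ten partonic channels of Ref. [9] correspond to one lepton flavour, so $B_{\rm eff}\,\epsilon=7.392/13.44=0.55$. Here $\epsilon$ is the relative acceptance for requiring four more separated jets in place of one lepton. Equation (3.2) gives $\epsilon=0.41$, whereas $B_{\rm eff}=0.56$ would need $\epsilon=0.98$. A Higgs boson at rest already loses 8% of its decays to the $p_T$ cut.

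The Standard Model branching ratio that belongs to $M_H=126$ GeV and $\Gamma_H=4.21$ MeV is $B=0.561\pm0.019$ [18]. We impose it by using the effective width $\Gamma_H'=\Gamma_{b\bar b}/B=10.10$ MeV in the propagator. Then (2.4) applies with

$$\kappa=B/B_{\rm eff}=0.417\pm0.014. \tag{3.3}$$

One could instead keep $\Gamma_H$ and replace $y_b^2$ by $\kappa y_b^2$. This yields the same pole term. It changes only the $y_b$-dependent part of $\sigma_0$, which by Section 3.3 is of order $\Gamma_H/M_H$ relative to the signal.

The amplitude of order $\alpha_s^2\alpha^2$ has no Higgs resonance in the $t\bar tb\bar b$ scenario, and the signal amplitudes of orders $\alpha^4$ and $\alpha_s\alpha^3$ do not interfere [9]. The interference between different orders therefore belongs to $\sigma_0$ and is unaffected. Table 2 shows the corrected composition of the cross section.

| Channel | Signal | Electroweak background | QCD background | Interference | Total |
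|---|---|---|---|---|---|
| $q\bar q$ | 0.90 | 0.35 | 0.92 | +0.01 | 2.18 |
| $gg$ | 2.18 | 2.59 | 16.65 | −1.46 | 19.96 |
| Sum | 3.08 | 2.94 | 17.57 | −1.45 | 22.14 |

*Table 2: Cross sections in fb for $t\bar tb\bar b$ production with $B=0.561$. The electroweak background is the difference between the first two numerical columns of Table 1.*

Our main result is the ratio of the irreducible background to the signal,

$$\frac{\sigma'_{t\bar tb\bar b}-\sigma'_{t\bar tH}}{\sigma'_{t\bar tH}}=\frac{3.47}{B}=6.2\pm0.2, \tag{3.4}$$

which replaces the value 2.6. The error reflects $B$ only, not the much larger LO scale uncertainty. Since $B\le1$, no consistent choice of the width gives a ratio below 3.47 in this setup.

The full process exceeds $t\bar tb\bar b$ production by 2.15(6) fb. Part of this excess contains a Higgs resonance, and Ref. [9] does not list that part separately. We assume that the Higgs-resonant part of the excess and the remainder are both non-negative. The correction reduces the first and leaves the second unchanged, so the corrected excess lies between 0 and 2.15 fb. For $B=0.561$ this gives

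$$22.1\ \text{fb}\le\sigma'_{\rm full}\le24.3\ \text{fb},\qquad 6.2\le\frac{\sigma'_{\rm full}-\sigma'_{t\bar tH}}{\sigma'_{t\bar tH}}\le6.9. \tag{3.5}$$

The assumption is not critical, since violating it by 1 fb would move the ratio by only 0.3. The signal makes up 13–14% of the full process rather than 26%.

The interference between coupling orders is now −6.6% of the $t\bar tb\bar b$ cross section. Relative to the signal it grows from −20% to −47%, and it reaches −67% in gluon fusion.

A background model made of QCD $t\bar tb\bar b$ and resonant $t\bar tZ$ production omits two terms: $2.94-1.01=1.93$ fb of electroweak background and −1.45 fb of interference. They amount to +63% and −47% of the signal. Their partial cancellation need not survive other cuts, because the interference depends strongly on the $b\bar b$ kinematics [9].

### 3.2 Differential distributions

Equation (2.4) holds bin by bin, provided two bins are merged if their common edge lies on the resonance. In the $t\bar tb\bar b$ scenario the separate shapes of signal and background found in Ref. [9] therefore remain valid. In every bin, the background and the interference both grow by $1/\kappa=2.40$ relative to the signal.

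Let $r$ be the published signal fraction in a bin and $\delta$ the published interference divided by the total. The corrected values are

$$r'=\frac{\kappa r}{1-(1-\kappa)r},\qquad \delta'=\frac{\delta}{1-(1-\kappa)r}. \tag{3.6}$$

These formulas also apply to the full process if the Higgs-resonant part of the excess is neglected. For example, in the invariant mass of the three hardest b jets, the signal fractions of 36% near 195 GeV and 26% near 400 GeV become 19% and 13%.

### 3.3 Interference between signal and background

We first consider the full process at any order in $\alpha_s$. Treat $y_b$ and $m_b$ as independent and hold $\Gamma_H$ fixed. The field redefinition $b_R\to-b_R$ leaves the kinetic terms and gauge interactions unchanged. It reverses the signs of $y_b$ and $m_b$, including the Goldstone couplings proportional to $m_b$. Every infrared-safe, spin-summed observable thus obeys

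$$\sigma(y_b,m_b)=\sigma(-y_b,-m_b) \tag{3.7}$$

order by order in perturbation theory.

The term linear in $y_b$, which contains the signal–background interference, is therefore odd in $m_b$ and vanishes for massless bottom quarks. This covers all partonic channels, off-shell top quarks, $W$ exchange and the interchange of identical quarks. The amplitude for $b\bar bH\to b\bar bb\bar b$ studied in Ref. [16] escapes the rule because it is quadratic in $y_b$.

By (3.7), the $y_b$ dependence of $\sigma_0$ starts with terms of order $y_bm_b$ and $y_b^2$. The signal is of order $y_b^2M_H/\Gamma_H$. Their ratio is thus of order $\Gamma_H/M_H$, without the enhancement by $M_H/m_b$ that a term of order $y_b$ would bring.

At LO the interference with the QCD background can be made explicit. We work in the $t\bar tb\bar b$ scenario with real couplings. We drop the interference between different assignments of bottom quarks to the top decays, which vanishes for $\Gamma_t/m_t\to0$. The signal amplitude is

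$$\mathcal M_H=y_b\,\mathcal A\,P(s)\,\bar u_bv_b\,\delta_{ij}, \tag{3.8}$$

where $\mathcal A$ describes Higgs production and the top decays, and $i,j$ are the colours of the pair.

After the sum over the spins and colours of the pair, only the component $\mathcal C\,\bar u_bv_b\,\delta_{ij}$ of the QCD amplitude interferes with (3.8). Appendix B shows that, exactly in $m_b$,

$$\mathcal C=\frac{m_b\,\mathrm{Tr}\,\mathcal W}{2N_c\,s\beta^2}. \tag{3.9}$$

Here $\mathcal W$, defined in (B.1), describes the bottom line in the second-order formalism, and the trace runs over Dirac and colour indices. The mass $m_b$ enters $\mathcal W$ only through the kinematics and the propagator denominators, so $\mathcal W$ is finite for $m_b\to0$ within the cuts. Diagrams with a single gluon on the bottom line, including the dominant splitting $g^*\to b\bar b$, have a vanishing colour trace.

Dividing the interference by the squared signal amplitude and using $P^*/|P|^2=1/P$, we find at each phase-space point

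$$\frac{d\sigma_{\rm int}}{d\sigma_H}=\frac{s-M_H^2}{M_H^2}\,\mathrm{Re}\,\eta-\frac{\Gamma_H}{M_H}\,\mathrm{Im}\,\eta,\qquad \eta=\frac{2M_H^2\sum\mathcal A^*\mathcal C}{y_b\sum|\mathcal A|^2}. \tag{3.10}$$

The sums run over the remaining spins and colours. Since $m_b/y_b=v$, the coefficient $\eta$ stays finite for $m_b\to0$.

The second term in (3.10) has the Breit–Wigner shape of the signal. It drops out of all observables of Ref. [9], by the standard argument for T-odd effects at tree level [19]. The resonant top and $W$ propagators are common to $\mathcal A$ and $\mathcal C$ and enter only through their moduli. The rest of $\sum\mathcal A^*\mathcal C$ consists of Dirac traces with real coefficients and real colour factors. Its imaginary part is therefore linear in the Levi-Civita tensor, and it changes sign when all momenta are reflected in a plane containing the beam axis. The cuts and observables are invariant under this reflection, so the term integrates to zero.

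Only the dispersive term remains. Near the resonance it reads

$$\frac{1}{\sigma_{t\bar tH}}\frac{d\sigma_{\rm int}}{ds}\simeq\frac{\bar\eta\,\Gamma_H}{\pi M_H}\,\frac{s-M_H^2}{(s-M_H^2)^2+M_H^2\Gamma_H^2}, \tag{3.11}$$

where $\bar\eta$ is the average of $\mathrm{Re}\,\eta$ over signal events.

Consider a window $|\sqrt s-M_H|<\Delta$ with $\Gamma_H\ll\Delta\ll M_H$. The two lobes of (3.11) contribute $\pm(\bar\eta\Gamma_H/\pi M_H)\ln(2\Delta/\Gamma_H)$ relative to the signal and cancel in the rate. They shift the mean mass by $2\Delta\,\bar\eta\Gamma_H/(\pi M_H)$.

At the $t\bar tH$ threshold $\eta$ can be evaluated in closed form. Let $E=m_t+M_H/2$ and $g_s^2=4\pi\alpha_s$. For quark–antiquark annihilation, averaged over the direction of the bottom quark,

$$\eta_{q\bar q}=-\frac{g_s^2v^2M_H^3}{24N_c\,m_t^4E}=-0.010. \tag{3.12}$$

For gluon fusion into a spin-singlet top pair, averaged over the azimuth of the bottom quark at polar angle $\theta$,

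$$\eta_{gg}=-\frac{4g_s^2v^2\,h(\theta)}{N_c\,m_t(2m_t-M_H)}=-2.75\,h(\theta),\qquad h(\theta)=\frac{\cos^2\theta+\frac{M_H}{2E}\sin^2\theta}{1-\beta^2\cos^2\theta}. \tag{3.13}$$

The $p_T$ cut requires $|\cos\theta|<0.917$. Over this range $h$ has the mean value 0.97, so $\bar\eta=-2.7$.

As an illustration, take this value with the width $\Gamma_H'$ and $\Delta=20$ GeV. Each lobe is then $6\times10^{-4}$ of the signal in magnitude, and the mass shift is −3 MeV. For comparison, one per cent of the cross section in Table 1 corresponds to 9% of the corrected signal. We have not computed the hadronic average of $\eta$, so the threshold values indicate the size of the effect but do not bound it.

## 4 Conclusion and outlook

We have shown that the input of the complete LO calculation of $pp\to\ell^+\nu_\ell jjb\bar bb\bar b$ implies a Higgs branching ratio above one, and we have corrected its predictions. The signal is 3.08 fb, and the irreducible background is six to seven times as large rather than three times. The interference between coupling orders is almost half the size of the signal, and the electroweak background is about as large as the signal.

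The Higgs signal itself can be added incoherently, up to terms of relative order $\Gamma_H/M_H$. The chirality rule behind this holds to all orders in QCD, despite the four bottom quarks in the final state. At LO the interference with the QCD background is purely dispersive for reflection-symmetric observables.

Our cross sections are of LO accuracy and do not compete in precision with the higher-order results for individual contributions. In the dilepton channel the NLO $K$ factor is about 1.2 for the signal [4, 5] and 1.5 to 2 for the QCD background [7], which suggests a still larger ratio at NLO. The QCD corrections to the $W$-exchange contribution and its interference deserve attention next, since both are comparable to the signal.

## A Expansion in the Higgs width

Square (2.2) and integrate over all variables except the arguments of the resonant propagators, including parton densities, cuts and the bin definition. With $x=s-M_H^2$ and $\gamma=M_H\Gamma_H$, terms with $|P(s_k)|^2$ give integrals of $F(x)/(x^2+\gamma^2)$. Terms with one propagator give integrals of $G(x)/(x+i\gamma)$.

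As in any narrow-width expansion, we take these densities to be smooth near $x=0$. This is why no cut or bin edge may lie on the resonance. Outside a fixed interval $|x|<L$ the limit $\gamma\to0$ is regular.

Inside the interval write $F=F_0+xF_1+x^2F_2(x)$ and $G=G_0+xG_1(x)$. The term with $F_1$ is odd and drops out, leaving

$$\int_{-L}^{L}\frac{F\,dx}{x^2+\gamma^2}=\frac{2F_0}{\gamma}\arctan\frac L\gamma+\int_{-L}^LF_2\,dx-\gamma^2\int_{-L}^L\frac{F_2\,dx}{x^2+\gamma^2}, \tag{A.1}$$

$$\int_{-L}^{L}\frac{G\,dx}{x+i\gamma}=-2iG_0\arctan\frac L\gamma+\int_{-L}^LG_1\,dx-i\gamma\int_{-L}^L\frac{G_1\,dx}{x+i\gamma}. \tag{A.2}$$

The last term in (A.1) is at most $\pi\gamma\sup|F_2|$ in modulus. The last integral in (A.2) stays bounded because $G_1$ is smooth. Hence (A.1) equals $\pi F_0/\gamma$ plus a constant plus $\mathcal O(\gamma)$, while (A.2) is a constant plus $\mathcal O(\gamma)$.

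In the terms $P(s_k)P^*(s_l)$ with $k\ne l$ the two invariants are independent variables. Applying (A.2) to each in turn shows that these terms also have a finite limit. The only singular contribution is thus $\pi F_0/\gamma$.

To normalise it, factorise the phase space as $d\Phi_8=d\Phi_7\,\frac{ds}{2\pi}\,d\Phi_2$, where $d\Phi_2=\frac{\beta}{8\pi}\frac{d\Omega}{4\pi}$. The spin and colour sum for the decay is

$$\sum|\bar u_bv_b\,\delta_{ij}|^2=2N_c\,s\beta^2. \tag{A.3}$$

The decay therefore multiplies the production cross section by

$$\frac1{2\pi}\cdot\frac{\pi}{M_H\Gamma_H}\cdot2N_c\,y_b^2M_H^2\beta^2\cdot\frac\beta{8\pi}\frac{d\Omega}{4\pi}=\frac{\Gamma_{b\bar b}}{\Gamma_H}\frac{d\Omega}{4\pi}. \tag{A.4}$$

This is an isotropic decay with weight $B_{\rm eff}$, which establishes (2.3).

## B Scalar projection of the QCD amplitude

### B.1 Trace identity

At tree level the bottom line propagates in the colour field $A_\mu$ generated by the other partons. We absorb $g_s$ into $A_\mu$, and $p$ denotes the momentum operator. With $S_0=(\not p-m_b)^{-1}$, define $\mathcal T$ by

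$$(\not p-\not A-m_b)^{-1}=S_0+S_0\mathcal TS_0 .$$

The QCD amplitude is then $-\bar u_b\mathcal Tv_b$.

Following the second-order formalism [20, 21], set $D=p^2-m_b^2$ and

$$V=\not p\not A+\not A\not p-\not A\not A,\qquad \mathcal W=V+VD^{-1}V+VD^{-1}VD^{-1}V+\dots \tag{B.1}$$

In our process at most three gluons attach to the line, so the series terminates. Since $(\not p-\not A)^2-m_b^2=D-V$, we have

$$S_0+S_0\mathcal TS_0=(\not p-\not A+m_b)\,(D^{-1}+D^{-1}\mathcal WD^{-1}).$$

Multiplying by $D$ from both sides gives

$$(\not p+m_b)\,\mathcal T\,(\not p+m_b)=(\not p+m_b)\,\mathcal W-D\not A\,(1+D^{-1}\mathcal W). \tag{B.2}$$

Evaluate this between the on-shell momenta $p_b$ on the left and $-p_{\bar b}$ on the right. The last term vanishes because $D=0$ on the left. Each term of $\mathcal W$ has an even number of Dirac matrices, so $\mathrm{Tr}(\not p_b\mathcal W)=0$ and

$$\sum(-\bar u_b\mathcal Tv_b)\,(\bar u_bv_b\,\delta_{ij})^*=-\mathrm{Tr}\big[(\not p_b+m_b)\,\mathcal T\,(\not p_{\bar b}-m_b)\big]=m_b\,\mathrm{Tr}\,\mathcal W. \tag{B.3}$$

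Division by (A.3) yields (3.9).

Now take two gluons with incoming momenta $k_n$, on or off shell, and polarisations or currents $\varepsilon_n$ with $k_n\cdot\varepsilon_n=0$. The one-gluon vertex in $V$ is $2p\cdot\varepsilon_n+\not k_n\not\varepsilon_n$, and the colour trace is $\delta^{ab}/2$. With the colour indices of the two gluons contracted, we obtain

$$\mathcal C=\frac{m_b\,w}{N_c\,s\beta^2},\qquad w=-2\,\varepsilon_1\!\cdot\varepsilon_2-\frac{4(p_b\!\cdot\varepsilon_1)(p_{\bar b}\!\cdot\varepsilon_2)+f}{D_1}-\frac{4(p_b\!\cdot\varepsilon_2)(p_{\bar b}\!\cdot\varepsilon_1)+f}{D_2}, \tag{B.4}$$

where

$$D_n=k_n^2-2p_b\cdot k_n,\qquad f=(k_1\!\cdot k_2)(\varepsilon_1\!\cdot\varepsilon_2)-(k_1\!\cdot\varepsilon_2)(k_2\!\cdot\varepsilon_1).$$

### B.2 Quark–antiquark annihilation at threshold

At threshold both top quarks are at rest, the bottom pair has momentum $Q=(M_H,\mathbf 0)$, and the partonic energy is $2E$. Let $\mathbf p$ be the three-momentum of the bottom quark, with $|\mathbf p|=\beta M_H/2$, and write $\varepsilon_n=(0,\mathbf e_n)$.

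In our conventions a quark current $j_\mu$ of momentum $k$ generates the field $-g_s^2j_\mu/k^2$. The factor $\mathcal A$ is $-y_t$ times the scalar density of the top line. With $S(q)=(\not q-m_t)^{-1}$, Higgs emission from an external leg gives

$$\bar u_t\,S(p_t+Q)=\bar u_t/M_H,\qquad S(-p_{\bar t}-Q)\,v_t=v_t/M_H. \tag{B.5}$$

Let $\varepsilon_1$ be the field of the light quarks and $j_\mu=\bar u_t\gamma_\mu T^av_t$. Then $\mathcal A=-2y_t\,\varepsilon_1\!\cdot j/M_H$.

In the background, $k_1=(2E,\mathbf 0)$, $k_2=(-2m_t,\mathbf 0)$ and $\varepsilon_2=-g_s^2j/(4m_t^2)$. Hence $D_1=D_2=4m_tE$ and $f=4m_tE\,\mathbf e_1\!\cdot\mathbf e_2$. Equation (B.4) and its angular average become

$$w=\frac{2(\mathbf p\cdot\mathbf e_1)(\mathbf p\cdot\mathbf e_2)}{m_tE},\qquad\langle w\rangle=-\frac{M_H^2\beta^2}{6m_tE}\,\varepsilon_1\!\cdot\varepsilon_2. \tag{B.6}$$

Thus $\langle\mathcal C\rangle=g_s^2m_b\,\varepsilon_1\!\cdot j/(24N_cm_t^3E)$, and (3.10) gives (3.12).

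### B.3 Gluon fusion at threshold

Take $k_{1,2}=E(1,0,0,\pm1)$ with transverse polarisations. Between top spinors at rest only products with an odd number of spatial Dirac matrices survive. The spin-singlet structure is

$$X=-\tfrac12\,\bar u_t\,\gamma^3\,[\not\varepsilon_1,\not\varepsilon_2]\,\{T^a,T^b\}\,v_t .$$

Consider the ordering with gluon 1 next to $\bar u_t$. The internal top momenta are $q_-=p_t-k_1$ and $q_+=q_-+Q$. They satisfy $\not q_\pm=\pm\frac12M_H\gamma^0+E\gamma^3$ and $q_\pm^2-m_t^2=-2m_tE$. By (B.5), the three Higgs insertions sum to

$$\bar u_t\not\varepsilon_1\left[\frac{S(q_+)+S(q_-)}{M_H}+S(q_-)S(q_+)\right]\not\varepsilon_2v_t=\left(\frac1{2m_t^2}-\frac1{m_tM_H}\right)\bar u_t\not\varepsilon_1\gamma^3\not\varepsilon_2v_t. \tag{B.7}$$

Here we used $\bar u_t\not\varepsilon_1\gamma^0=-\bar u_t\not\varepsilon_1$. The other ordering has $\gamma^3\to-\gamma^3$, and the three-gluon diagram produces only a spin triplet. The singlet part of the signal is therefore

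$$\mathcal A=y_t\,\frac{2m_t-M_H}{2m_t^2M_H}\,X. \tag{B.8}$$

In the background, a top pair created by a single gluon is again a triplet. For the singlet, one incoming gluon must thus attach to each quark line, with a virtual gluon exchanged between the lines.

Let gluon 1 attach to the bottom line. The virtual gluon has momentum $k'=Q-k_1$ with $k'^2=-2m_tM_H$. The top propagator in its source $j'$ has denominator $-2m_tE$, and the singlet part of $j'$ is transverse with $\varepsilon_1\!\cdot j'=-X/(2m_t)$. The exchanged field is $\varepsilon'=g_s^2j'/(2m_tM_H)$.

In (B.4) we now have $D_{1,2}=-M_HE(1\mp\beta\cos\theta)$ and $f=-M_HE\,\mathbf e_1\!\cdot\mathbf e'$. The azimuthal average replaces $4(\mathbf p\cdot\mathbf e_1)(\mathbf p\cdot\mathbf e')$ by $\frac12M_H^2\beta^2\sin^2\theta\;\mathbf e_1\!\cdot\mathbf e'$, so

$$w=2\,\mathbf e_1\!\cdot\mathbf e'\left[1-\frac{1+\frac{M_H}{2E}\beta^2\sin^2\theta}{1-\beta^2\cos^2\theta}\right]=2\beta^2h(\theta)\,\varepsilon_1\!\cdot\varepsilon'. \tag{B.9}$$

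Interchanging the incoming gluons gives an equal contribution, and the sum is

$$\mathcal C=-\frac{g_s^2\,m_b\,h(\theta)}{N_c\,m_t^2M_H^3}\,X. \tag{B.10}$$

Inserting (B.8) and (B.10) in (3.10) yields (3.13).

As a check, set $2E=M_H$ in (B.9), which puts both gluons on shell. The two-body phase-space integral of $w$ is then proportional to $\beta^2\ln[(1+\beta)/(1-\beta)]$. This reproduces the known mass dependence of the absorptive part of the bottom loop in $gg\to H$, as given for instance in Ref. [14].
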